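\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\def\rn{{\mathbb R}^n}
\def\nn{{\mathbb N}}
\def\zz{{\mathbb Z}}
\def\cm{{\mathcal M}}
\def\cq{{\mathcal Q}}
\def\cp{{\mathcal P}}
\def\cd{{\mathcal D}}
\def\cs{{\mathcal S}}
\def\one{{\mathbf 1}}
\def\ls{\lesssim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\einf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Fractional Integrals between Hardy Spaces Associated with
Arbitrary Ball Quasi-Banach Function Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B20; Secondary 42B30, 42B25, 42B35, 46E30.
\endgraf {\it Key words and phrases.} fractional integral, Hardy space,
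ball quasi-Banach function space, grand maximal function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be ball quasi-Banach function spaces on $\rn$,
$\alpha\in(0,\infty)$, and $\beta\in(1,\infty)$. With no assumption on $X$, we
characterize the boundedness of the fractional integral $I_\alpha$ from the
Hardy space $H_X(\rn)$ to $H_{X^\beta}(\rn)$. In particular, the condition
$|B|^{\alpha/n}\le C\|\one_B\|_X^{(\beta-1)/\beta}$ of Chen, Jia, and Yang is
always sufficient, and it is necessary as soon as $\|\one_B\|_X$ is doubling.
We then treat general targets, supposing that the Hardy--Littlewood maximal
operator is bounded on $X^{1/r}$. If $r\ge\frac n{n+\alpha}$, then, for every
$Y$, $I_\alpha$ is bounded from $H_X(\rn)$ to $H_Y(\rn)$ if and only if an
explicit positive operator is bounded from $X$ to $Y$, and the number
$\frac n{n+\alpha}$ is sharp. If $Y$ supports the Fefferman--Stein inequality,
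then, for any such $r\in(0,\frac n\alpha)$, this boundedness is equivalent to
that of $I_{\alpha r}$ from $X^{1/r}$ to $Y^{1/r}$. Applications are given to
rearrangement-invariant spaces and to weighted, mixed-norm, and variable
Lebesgue spaces. The proofs use pointwise estimates of grand maximal functions
in place of atomic decompositions.
\end{abstract}

\section{Introduction}

For $\alpha\in(0,n)$, the Hardy--Littlewood--Sobolev theorem says that the
fractional integral
\begin{equation}\label{classical}
f\longmapsto\int_{\rn}\frac{f(y)}{|\cdot-y|^{n-\alpha}}\,dy
\end{equation}
maps $L^p(\rn)$ to $L^q(\rn)$ when $1<p<q<\infty$ and
$\frac1q=\frac1p-\frac\alpha n$. By the work of Stein and Weiss \cite{SW60} and
of Taibleson and Weiss \cite{TW}, this persists for $p\le1$ once Lebesgue spaces
are replaced by Hardy spaces. Among the later extensions are the two-weight
theory of Str\"omberg and Wheeden \cite{StW} and the Musielak--Orlicz theory of
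Huy and Ky \cite{HK}.

A common framework for such results is the Hardy space $H_X(\rn)$ that Sawano et
al. \cite{SHYY} attached to a ball quasi-Banach function space $X$. Chen, Jia,
and Yang \cite[Theorems 3.7 and 3.14]{CJY} showed that the fractional integral
$I_\alpha$ is bounded from $H_X(\rn)$ to $H_{X^\beta}(\rn)$ precisely when, for
all balls $B$,
\begin{equation}\label{ball}
|B|^{\frac\alpha n}\le C\|\one_B\|_X^{\frac{\beta-1}\beta}.
\end{equation}
They require a Fefferman--Stein vector-valued inequality on $X$, that some power
of $X$ be a Banach space with a powered maximal operator bounded on its associate
space, and either an absolutely continuous quasi-norm or a restriction on the
indices in these hypotheses. By extrapolation, they also gave a sufficient
condition for a target $H_Y(\rn)$ tied to $X$ by
\begin{equation}\label{extra}
(Y^{1/q_0})'=((X^{1/p_0})')^{p_0/q_0},\qquad
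\tfrac1{q_0}=\tfrac1{p_0}-\tfrac\alpha n;
\end{equation}
see \cite[Theorem 3.20]{CJY}, and Nieraeth \cite{Ni} for Banach function spaces.
More recently, Tan \cite{Tan} and Rocha \cite{R1,R2} obtained results of this
second kind for multilinear fractional integrals, for convolution operators of
fractional type, and for operators generated by orthogonal matrices. These
articles enlarge the class of operators, but still rest on atomic decompositions
and on maximal inequalities for both $X$ and an associate space. Two questions
thus remain: are any such hypotheses needed, and which pairs $(X,Y)$ are
admissible?

In this article, we answer the first question in the negative. For
\emph{every} ball quasi-Banach function space $X$ and every $\alpha\in(0,\infty)$,
we prove that $I_\alpha$ is bounded from $H_X(\rn)$ to $H_{X^\beta}(\rn)$ if and
only if \eqref{ball} holds with $\one_B$ replaced by a bump with a polynomial
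tail. Hence \eqref{ball} itself is always sufficient. It is necessary when
$\|\one_{2B}\|_X\ls\|\one_B\|_X$, which covers the setting of \cite{CJY}, but it
is not necessary in general.

For the second question, we suppose that the Hardy--Littlewood maximal operator
is bounded on $X^{1/r}$ for some $r\in(0,\frac n\alpha)$, and we use the positive
operator
\begin{equation}\label{T}
T_\alpha(g)(x):=\int_0^\infty s^\alpha\einf_{B(x,s)}|g|\,\frac{ds}s.
\end{equation}
If $r\ge\frac n{n+\alpha}$, then, for \emph{every} $Y$, $I_\alpha$ is bounded
from $H_X(\rn)$ to $H_Y(\rn)$ if and only if $T_\alpha$ is bounded from $X$ to
$Y$. For each $r<\frac n{n+\alpha}$ this statement is false. If, however, $Y$
supports the Fefferman--Stein inequality, then it is true for all $r$, and
moreover
$$
I_\alpha:\ H_X(\rn)\to H_Y(\rn)\quad\Longleftrightarrow\quad
I_{\alpha r}:\ X^{1/r}\to Y^{1/r}.
$$
No relation such as $Y=X^\beta$ or \eqref{extra} is imposed. We know of no
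earlier necessary and sufficient condition for general pairs $(X,Y)$.

The sufficiency proofs are short. We write $I_\alpha$ through the heat kernel and
split the integral as Hedberg \cite{He} did. This device is classical for
functions (see \cite{Ad,Va,GMO}), and our observation is that it can be carried
out inside the grand maximal function. Most of the work concerns necessity, where
we use an iteration over scales, wavelet test functions, and a selection lemma
for cubes. The sharpness of $\frac n{n+\alpha}$ comes from a martingale on a
Cantor-type set.

The plan of the article is the following. Section \ref{s2} contains the
definitions. Section \ref{s3} contains the results just described, namely,
Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC}. In Section \ref{s4}, we derive
explicit criteria in several concrete scales of spaces.

We close this section with our notation. We write $a\ls b$ if $a\le Cb$ with $C$
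independent of the functions, points, and scales involved, and $a\sim b$ if
$a\ls b\ls a$. A ball $B$ has center $x_B$ and radius $r_B$, and $tB$ is its
concentric dilate. The set of dyadic cubes $Q=x_Q+[0,\ell(Q))^n$ is denoted by
$\cd$. For a function $\phi$ and $t>0$, let
$$
\phi_t:=t^{-n}\phi\Big(\frac\cdot t\Big),\qquad
\phi_B:=\phi\Big(\frac{\cdot-x_B}{r_B}\Big),\qquad
\phi_Q:=\phi\Big(\frac{\cdot-x_Q}{\ell(Q)}\Big).
$$
Throughout, $\omega(x):=(1+|x|)^{-1}$, $G(x):=e^{-\pi|x|^2}$,
$\widehat f(\xi):=\int_{\rn}f(x)e^{-2\pi ix\cdot\xi}\,dx$, and
$m_E(g):=\einf_E|g|$.

\section{Preliminaries}\label{s2}

This section fixes the spaces and the meaning of $I_\alpha$ on distributions.
The first two definitions come from \cite{SHYY}, in the form used in \cite{CJY}.

\begin{definition}\label{bqb}
A quasi-normed space $X$ of measurable functions on $\rn$, with
$\|f\|_X:=\infty$ for $f\notin X$, is a \emph{ball quasi-Banach function space} if
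\begin{enumerate}
\item[(i)] $\|f\|_X=0$ only when $f=0$ almost everywhere;
\item[(ii)] $\|g\|_X\le\|f\|_X$ whenever $|g|\le|f|$ almost everywhere;
\item[(iii)] $\|f_m\|_X\uparrow\|f\|_X$ whenever $0\le f_m\uparrow f$ almost
everywhere (the \emph{Fatou property});
\item[(iv)] $\one_B\in X$ for every ball $B$.
\end{enumerate}
For $p\in(0,\infty)$, the space $X^p$ is given by
$\|f\|_{X^p}:=\||f|^p\|_X^{1/p}$.
\end{definition}

Elements of $X$ are finite almost everywhere. By the Aoki--Rolewicz theorem
\cite[Chapter 1]{KPR} and the Fatou property, there is a $p_X\in(0,1]$ such that,
for all sequences $\{f_j\}_j$,
\begin{equation}\label{AR}
\Big\|\sum_j|f_j|\Big\|_X^{p_X}\ls\sum_j\|f_j\|_X^{p_X}.
\end{equation}

\begin{definition}
Let $N\in\nn$ and, here and below, $L:=N+n$. Put
$$p_N(\phi):=\sum_{|\gamma|\le N}\sup_{x\in\rn}(1+|x|)^L|\partial^\gamma\phi(x)|$$
and $\mathcal F_N:=\{\phi\in\cs(\rn):\ p_N(\phi)\le1\}$. The \emph{grand maximal
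function} of $f\in\cs'(\rn)$ is
$$
\cm_N(f)(x):=\sup\{|f*\phi_t(y)|:\ \phi\in\mathcal F_N,\ t>0,\ |x-y|<t\}.
$$
The \emph{Hardy space} $H_X(\rn)$ consists of those $f$ for which
$\|f\|_{H_X(\rn)}:=\|\cm_N(f)\|_X$ is finite.
\end{definition}

We use the same $N$ in the domain and in the target, and each theorem specifies
the admissible $N$. For $\gamma\in[0,n)$ and $r\in(0,\infty)$, let
$$
M_\gamma(f)(x):=\sup_{B\ni x}|B|^{\frac\gamma n-1}\int_B|f|,\qquad
\cm:=M_0,\qquad \cm^{(r)}(f):=[\cm(|f|^r)]^{\frac1r}.
$$
Thus $\cm$ is bounded on $X^{1/r}$ exactly when $\cm^{(r)}$ is bounded on $X$. In
that case, all $N>n/r$ give the same space $H_X(\rn)$; see
\cite[Theorem 3.1]{SHYY} and \cite[Remark 2.8]{CJY}.

\begin{definition}\label{defI}
Let $\alpha\in(0,\infty)$ and $f\in\cs'(\rn)$. We say that
$$
I_\alpha(f):=\int_0^\infty s^\alpha f*G_s\,\frac{ds}s
$$
\emph{exists} if this integral converges absolutely when paired with any Schwartz
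function. Then $I_\alpha(f)\in\cs'(\rn)$ by the Banach--Steinhaus theorem. We call
$I_\alpha$ \emph{bounded from $H_X(\rn)$ to $H_Y(\rn)$} if, for every
$f\in H_X(\rn)$, $I_\alpha(f)$ exists and
$\|I_\alpha(f)\|_{H_Y(\rn)}\ls\|f\|_{H_X(\rn)}$.
\end{definition}

\begin{remark}\label{remI}
\begin{enumerate}
\item[(i)] If $f$ and $|\cdot|^{-\alpha}\widehat f$ are integrable, then, by
Fubini's theorem, $I_\alpha(f)$ is the bounded continuous function whose Fourier
transform is $c_\alpha|\cdot|^{-\alpha}\widehat f$, where $c_\alpha>0$.
\item[(ii)] Let $\alpha<n$. Since
$\int_0^\infty s^{\alpha-1}G_s(x)\,ds=c|x|^{\alpha-n}$, the operator $I_\alpha$
is a constant multiple of \eqref{classical} on $L^q(\rn)$ for
$q\in[1,\frac n\alpha)$. Our necessity proofs apply $I_\alpha$ only to functions
in $H_X(\rn)\cap L^1(\rn)\cap L^\infty(\rn)$. Hence the results below also hold
if ``bounded'' is taken to mean that \eqref{classical} has a bounded extension,
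as in \cite{CJY}.
\end{enumerate}
\end{remark}

The next condition is \cite[Assumption 2.9]{CJY}. It enters only in Theorem
\ref{thmB}(iii), and only for the target.

\begin{assumption}\label{FS}
There is a $p_-\in(0,\infty)$ such that, for each $p\in(0,p_-)$ and
$v\in(1,\infty)$,
$$
\Big\|\Big\{\sum_j[\cm(f_j)]^v\Big\}^{\frac1v}\Big\|_{Y^{1/p}}
\ls\Big\|\Big(\sum_j|f_j|^v\Big)^{\frac1v}\Big\|_{Y^{1/p}}.
$$
\end{assumption}

This is stronger than a scalar maximal inequality. Indeed, on a ball Banach
function space, the vector-valued inequality amounts to the boundedness of $\cm$
on both the space and its associate space \cite{SIN}.

\section{Fractional Integrals on $H_X(\rn)$}\label{s3}

We consider in turn the target $H_{X^\beta}(\rn)$, a general target $H_Y(\rn)$,
and the sharpness of the exponent $\frac n{n+\alpha}$.

\begin{theorem}\label{thmA}
Let $X$ be any ball quasi-Banach function space, $\alpha\in(0,\infty)$,
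$\beta\in(1,\infty)$, and $\lambda:=\frac{\alpha\beta}{\beta-1}$. Let $N\in\nn$
satisfy $L>\max\{\lambda,\frac n{p_X}\}$.
\begin{enumerate}
\item[\rm(i)] $I_\alpha$ is bounded from $H_X(\rn)$ to $H_{X^\beta}(\rn)$ if and
only if there is a constant $C$ such that, for all balls $B$,
\begin{equation}\label{tail}
|B|^{\frac\alpha n}\le C\big\|\omega_B^L\big\|_X^{\frac{\beta-1}\beta}.
\end{equation}
The ``if'' part holds for every $N\in\nn$. In particular, \eqref{ball} implies
the boundedness for every $N\in\nn$.
\item[\rm(ii)] If $\|\one_{2B}\|_X\le D\|\one_B\|_X$ for all balls $B$, and $N$ is
so large that also $2^L>D$, then the boundedness is equivalent to \eqref{ball}.
\end{enumerate}
\end{theorem}

The proof requires one elementary lemma.

\begin{lemma}\label{basic}
Let $N\in\nn$, $f\in\cs'(\rn)$, $\phi\in\cs(\rn)$, $s,t>0$, and $y,z\in\rn$. Then
\begin{enumerate}
\item[\rm(i)] $|f*\phi_t(y)|\le p_N(\phi)(1+\frac{|y-z|}t)^L\cm_N(f)(z)$;
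\item[\rm(ii)] $|f*G_s*\phi_t(y)|\ls
p_N(\phi)(1+\frac{|y-z|}{\max\{s,t\}})^L\cm_N(f)(z)$;
\item[\rm(iii)] if $\eta$ ranges over a bounded subset of $\cs(\rn)$ and
$\widehat\eta=0$ on $B(0,\frac12)$, then $\cm_N(\eta)\ls\omega^L$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h:=(y-z)/t$ and $\psi:=\phi(\cdot+h)$. Then $f*\phi_t(y)=f*\psi_t(z)$ and
$p_N(\psi)\le(1+|h|)^Lp_N(\phi)$, which gives (i).

Let $\tau:=\max\{s,t\}$. Since $L>n$, we have the standard estimate
\begin{equation}\label{conv}
(\omega^L)_s*(\omega^L)_t\ls(\omega^L)_\tau;
\end{equation}
see \cite[Appendix B.1]{Gr}. Write $G_s*\phi_t=\Phi_\tau$. Placing all
derivatives on the factor of larger scale and using \eqref{conv}, we get
$p_N(\Phi)\ls p_N(\phi)$. So (ii) follows from (i).

For (iii), let $\phi\in\mathcal F_N$ and $|x-y|<t$. If $t\le1$, then \eqref{conv}
gives $|\eta*\phi_t(y)|\ls\omega^L(y)\ls\omega^L(x)$. If $t>1$, we use
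$\eta=\Delta^N\Delta^{-N}\eta$ to write
$\eta=\sum_{|\gamma|=N}\partial^\gamma\eta^{(\gamma)}$ with $\eta^{(\gamma)}$
bounded in $\cs(\rn)$, and we move the derivatives to $\phi_t$. Then \eqref{conv}
gives $|\eta*\phi_t(y)|\ls(t+|y|)^{-L}\ls\omega^L(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $u(B):=r_B^{-\lambda}\|\omega_B^L\|_X$, so that \eqref{tail} means
$\inf_Bu(B)>0$.

We begin with the sufficiency in (i). Let $f\in H_X(\rn)$, $g:=\cm_N(f)$,
$\phi\in\mathcal F_N$, and $|x-y|<t$. By Lemma \ref{basic}(ii), the number
$|f*G_s*\phi_t(y)|$ is at most $Cg(x)$, and its product with the function
$\omega_{B(y,s)}^L$ is at most $Cg$ on $\rn$. Taking quasi-norms and using
\eqref{tail}, we obtain
$$|f*G_s*\phi_t(y)|\ls\min\{g(x),\,s^{-\lambda}\|g\|_X\}.$$
As $1-\frac\alpha\lambda=\frac1\beta$, integration yields
$$
\int_0^\infty s^\alpha|f*G_s*\phi_t(y)|\,\frac{ds}s
\ls[g(x)]^{\frac1\beta}\|g\|_X^{1-\frac1\beta}.
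$$
Taking $t=1$ and a point $y=x$ with $g(x)<\infty$, we see that $I_\alpha(f)$
exists. The same estimate gives
$\cm_N(I_\alpha(f))\ls g^{1/\beta}\|g\|_X^{1-1/\beta}$, and hence
$\|I_\alpha(f)\|_{H_{X^\beta}(\rn)}\ls\|g\|_X$. Since $\one_B\le2^L\omega_B^L$,
\eqref{ball} implies \eqref{tail}.

We turn to the necessity in (i). Any two of the functions $\omega_B^L$ are
comparable, so we may assume that all of them lie in $X$; otherwise \eqref{tail}
is trivial. Fix $\eta\ne0$ as in Lemma \ref{basic}(iii). Since
$I_\alpha(\eta)\neq0$, Lemma \ref{basic}(i) gives
$\cm_N(I_\alpha(\eta))\gtrsim\omega^L$. By translation and dilation,
$$
\cm_N(\eta_B)\ls\omega_B^L\quad\text{and}\quad
\cm_N(I_\alpha(\eta_B))\gtrsim r_B^\alpha\one_B.
$$
The boundedness of $I_\alpha$ therefore gives
$r_B^\alpha\|\one_B\|_X^{1/\beta}\ls r_B^\lambda u(B)$. Since
$(\lambda-\alpha)\beta=\lambda$, this reads
\begin{equation}\label{test}
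\|\one_B\|_X\ls r_B^\lambda[u(B)]^\beta.
\end{equation}

Fix a ball $B$. For $j\ge0$, let $B_j:=2^{-j}B$ and
$v_j:=2^{j(L-\lambda)}u(B_j)$, and write $p:=p_X$. Considering separately
$B_{j-1}$, the sets $B_i\setminus B_{i+1}$, and $\rn\setminus B$, we find that,
for $j\ge1$,
$$
2^{jL}\omega_{B_j}^L\le2^L\Big(\omega_B^L+\sum_{i=0}^{j-1}2^{iL}\one_{B_i}\Big).
$$
By \eqref{test},
$r_B^{-\lambda}2^{iL}\|\one_{B_i}\|_X\ls2^{-i(L-\lambda)(\beta-1)}v_i^\beta$.
Thus \eqref{AR} and $L>\lambda$ provide a $C_0\ge1$, independent of $B$ and $j$,
such that
$$v_j^p\le C_0\Big(v_0^p+\max_{0\le i<j}v_i^{\beta p}\Big).$$
Since $\beta>1$, there is an $\varepsilon>0$ such that $(2C_0v_0^p)^\beta\le v_0^p$
whenever $v_0\le\varepsilon$. In that case, induction gives $v_j^p\le2C_0v_0^p$
for all $j$. Consequently,
\begin{equation}\label{small}
u(B)\le\varepsilon\quad\Longrightarrow\quad
\|\one_{2^{-j}B}\|_X\ls2^{-jL}r_B^\lambda\ \text{ for all }j\ge0.
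\end{equation}
Suppose that $u(B)\le2^{-L}\varepsilon$ for some $B$. Then
$u(B(y,r_B))\le\varepsilon$ for every $y\in B$. Cover $B$ by $O(2^{jn})$ balls of
radius $2^{-j}r_B$ centered in $B$. By \eqref{AR} and \eqref{small},
$$\|\one_B\|_X^p\ls2^{j(n-Lp)}r_B^{\lambda p}\to0\quad\text{as }j\to\infty,$$
contrary to Definition \ref{bqb}(i). So $\inf_Bu(B)\ge2^{-L}\varepsilon$, and (i)
is proved.

In the situation of (ii), the estimate
$\omega_B^L\ls\sum_{j\ge0}2^{-jL}\one_{2^jB}$ and \eqref{AR} give
$\|\omega_B^L\|_X\sim\|\one_B\|_X$. Hence (ii) follows from (i).
\end{proof}

\begin{remark}\label{remA}
\begin{enumerate}
\item[(i)] Since $\one_{2B}\ls\cm^{(r)}(\one_B)$, the doubling condition holds
whenever $\cm$ is bounded on some $X^{1/r}$. So Theorem \ref{thmA}(ii) contains
the equivalences in \cite[Theorems 3.7 and 3.14]{CJY}.
\item[(ii)] Without doubling, \eqref{ball} is not necessary. Take balls $B_k$ of
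radii $r_k\le2^{-k}$ whose doubles are disjoint and lie in $B(0,1)$. Let
$w:=r_k^\lambda/k$ on $B_k$ and $w:=\omega^{-\lambda}$ elsewhere, and put
$\|f\|_X:=\|fw\|_{L^\infty(\rn)}$. Then \eqref{ball} fails along $\{B_k\}_k$, and
$H_X(\rn)\ne\{0\}$ for $L>\lambda$. If $B$ lies in no $B_k$, then
$\|\one_B\|_X\gtrsim(1+r_B)^\lambda$. If $B\subset B_k$, then
$$
\|\omega_B^L\|_X\gtrsim\max\Big\{\frac{r_k^\lambda}k,
\Big(\frac{r_B}{r_k}\Big)^L\Big\}
\ge\Big(\frac{r_k^\lambda}k\Big)^{1-\frac\lambda L}
\Big(\frac{r_B}{r_k}\Big)^\lambda\gtrsim r_B^\lambda.
$$
Thus \eqref{tail} holds for every $L>\lambda$.
\end{enumerate}
\end{remark}

We pass to general targets. Besides $T_\alpha$ from \eqref{T}, we use
$$S_\alpha(g):=\sup_{Q\in\cd}\ell(Q)^\alpha m_Q(g)\one_Q.$$
The function $T_\alpha(g)$ is measurable because $(x,s)\mapsto m_{B(x,s)}(g)$ is
upper semicontinuous.

\begin{theorem}\label{thmB}
Let $X$ and $Y$ be ball quasi-Banach function spaces, $\alpha\in(0,\infty)$, and
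$r\in(0,\frac n\alpha)$. Suppose that $\cm$ is bounded on $X^{1/r}$, and let
$N>\frac nr$. Consider the statements
\begin{enumerate}
\item[\rm(a)] $I_\alpha$ is bounded from $H_X(\rn)$ to $H_Y(\rn)$;
\item[\rm(b)] $\|T_\alpha(g)\|_Y\ls\|g\|_X$ for all $g\in X$;
\item[\rm(c)] $\|S_\alpha(g)\|_Y\ls\|g\|_X$ for all $g\in X$;
\item[\rm(d)] $M_{\alpha r}$ is bounded from $X^{1/r}$ to $Y^{1/r}$;
\item[\rm(e)] the integral operator \eqref{classical} of order $\alpha r$ is
bounded from $X^{1/r}$ to $Y^{1/r}$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[\rm(i)] For every $Y$,
{\rm(b)}$\Rightarrow${\rm(a)}$\Rightarrow${\rm(c)}$\Leftrightarrow${\rm(d)}.
\item[\rm(ii)] If $r\ge\frac n{n+\alpha}$, then, for every $Y$,
{\rm(a)}$\Leftrightarrow${\rm(b)}.
\item[\rm(iii)] If $Y$ satisfies Assumption \ref{FS}, then {\rm(a)}--{\rm(e)} are
all equivalent.
\end{enumerate}
\end{theorem}

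We prepare the proof with four lemmas. The first shows that
(b)$\Rightarrow$(a) needs no hypothesis on $X$, $Y$, or $N$.

\begin{lemma}\label{pointwise}
Let $f\in\cs'(\rn)$. If $T_\alpha(\cm_N(f))$ is finite at some point, then
$I_\alpha(f)$ exists and $\cm_N(I_\alpha(f))\ls T_\alpha(\cm_N(f))$ on $\rn$.
\end{lemma}

\begin{proof}
If $|x-y|<t$ and $z\in B(x,s)$, then $|y-z|<2\max\{s,t\}$. So Lemma
\ref{basic}(ii) gives
$|f*G_s*\phi_t(y)|\ls p_N(\phi)\,m_{B(x,s)}(\cm_N(f))$. Both assertions follow on
integrating against $s^{\alpha-1}\,ds$.
\end{proof}

\begin{lemma}\label{level}
Let $g$ be measurable and finite almost everywhere, and let $\cq\subset\cd$ be
finite. For $k\in\zz$, let $\cq_k$ consist of the maximal cubes of
$\{Q\in\cq:\ 2^k<m_Q(g)\le2^{k+1}\}$, and let $\Omega_k$ be their union. Then
\begin{equation}\label{lev1}
\sum_{Q\in\cq}\ell(Q)^\alpha m_Q(g)\one_Q
\ls\sum_k\sum_{Q\in\cq_k}2^k\ell(Q)^\alpha\one_Q,
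\end{equation}
and the same holds with all sums replaced by suprema. If $\kappa r>1$, then
\begin{equation}\label{lev2}
\sum_k2^k[\cm(\one_{\Omega_k})]^\kappa\ls\cm^{(r)}(g).
\end{equation}
Moreover,
\begin{equation}\label{lev3}
T_\alpha(g)\ls\sum_{Q\in\cd}\ell(Q)^\alpha m_Q(g)\one_Q.
\end{equation}
\end{lemma}

\begin{proof}
For $P\in\cd$ we have
$\sum_{Q\in\cd,\,Q\subset P}\ell(Q)^\alpha\one_Q\ls\ell(P)^\alpha\one_P$, which
gives \eqref{lev1}; the version with suprema is obvious. Since $|g|>2^k$ almost
everywhere on $\Omega_k$,
$$\cm(\one_{\Omega_k})\le\min\{1,[2^{-k}\cm^{(r)}(g)]^r\},$$
and \eqref{lev2} follows by summing two geometric series. Finally,
$Q\subset B(x,s)$ when $x\in Q$ and $s\in(\sqrt n\ell(Q),2\sqrt n\ell(Q)]$. This
gives \eqref{lev3}.
\end{proof}

\begin{lemma}\label{atoms}
Let $\theta$ be bounded and supported in $[0,1)^n$, with vanishing moments up to
order $N-1$. If $\cp\subset\cd$ is a finite family of disjoint cubes with union
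$\Omega$, then
$$\cm_N\Big(\sum_{Q\in\cp}\theta_Q\Big)\ls[\cm(\one_\Omega)]^{\frac Nn}.$$
\end{lemma}

\begin{proof}
Let $\phi\in\mathcal F_N$, $|x-y|<t$, and $\delta:=\cm(\one_\Omega)(x)\le1$. Using
Taylor's formula when $\ell(Q)\le t$, and only the size of $\phi$ otherwise, we
get
$$
|\theta_Q*\phi_t(y)|\ls\int_Q\frac{\min\{\ell(Q),t\}^N}{(t+|x-z|)^{N+n}}\,dz.
$$
For $z\in Q\in\cp$,
$$
\frac{\min\{\ell(Q),t\}}{t+|x-z|}\le\frac{\ell(Q)}{\ell(Q)+|x-z|}
\ls[\cm(\one_Q)(x)]^{\frac1n}\le\delta^{\frac1n}.
$$
Therefore
$$
\sum_{Q\in\cp}|\theta_Q*\phi_t(y)|
\ls\delta^{\frac{N-1}n}\int_\Omega\frac{t\,dz}{(t+|x-z|)^{n+1}}
\ls\delta^{\frac{N-1}n+1}\le\delta^{\frac Nn},
$$
as required.
\end{proof}

In Theorem \ref{thmB}(ii), we need test functions whose fractional integrals are
positive. Ours have tails, and tails attached to disjoint cubes can have an
unbounded sum. The next lemma discards the cubes that cause this.

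\begin{lemma}\label{select}
Let $\kappa\ge1$ and $\sigma>n\kappa$. Every finite family $\cp\subset\cd$ of
disjoint cubes, with union $\Omega$, has a subfamily $\cp'$ such that
$$
\sum_{Q\in\cp}\ell(Q)^\alpha\one_Q\ls\sum_{P\in\cp'}\ell(P)^\alpha\omega_P^{n+1}
\quad\text{and}\quad
\sum_{P\in\cp'}\omega_P^\sigma\ls[\cm(\one_\Omega)]^\kappa.
$$
\end{lemma}

\begin{proof}
Go through $\cp$ in order of nonincreasing side length, and keep $Q$ unless some
previously kept $P$ satisfies
$$\ell(Q)^\alpha\le\ell(P)^\alpha[\omega_P(x_Q)]^{n+1}.$$
Let $\cp'$ be the family of kept cubes. If $Q$ is discarded because of $P$, then
$\omega_P\sim\omega_P(x_Q)$ on $Q$, since $\ell(Q)\le\ell(P)$. As the cubes of
$\cp$ are disjoint, the first estimate follows.

Fix $x$, put $\delta:=\cm(\one_\Omega)(x)$, and, for $j\ge0$, let
$$\cp'_j:=\{P\in\cp':\ 2^{-j-1}<\omega_P(x)\le2^{-j}\}.$$
If $P,Q\in\cp'_j$ and $\ell(Q)<\ell(P)$, then $|x_P-x_Q|\le2^{j+2}\ell(P)$. Since
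$Q$ was kept, $\ell(Q)^\alpha>2^{-(j+3)(n+1)}\ell(P)^\alpha$. Hence only $O(j+1)$
side lengths occur in $\cp'_j$. The cubes of $\cp_j'$ with side length $\ell$ lie
in $\Omega\cap B(x,C2^j\ell)$, so there are $O(2^{jn}\delta)$ of them. In
particular, $\cp_j'$ is empty unless $2^{jn}\delta\gtrsim1$. It follows that
$\#\cp'_j\ls(j+1)(2^{jn}\delta)^\kappa$, and so
$$
\sum_{P\in\cp'}[\omega_P(x)]^\sigma
\ls\delta^\kappa\sum_{j\ge0}(j+1)2^{j(n\kappa-\sigma)}\ls\delta^\kappa,
$$
which is the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Proof of} (i). Lemma \ref{pointwise} gives (b)$\Rightarrow$(a). If a ball
$B$ and a cube $Q\in\cd$ intersect and $\ell(Q)\sim r_B$, then
\begin{equation}\label{avg}
\frac1{|B|}\int_B|h|\ls m_Q(\cm(h)).
\end{equation}
Hence $[M_{\alpha r}(h)]^{1/r}\ls S_\alpha([\cm(h)]^{1/r})$. Also,
$S_\alpha(g)\ls[M_{\alpha r}(|g|^r)]^{1/r}$. These two estimates give
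(c)$\Leftrightarrow$(d).

Assume (a), and fix an integer $K>L+\alpha$. By Daubechies' theorem \cite{Da},
there is a real-valued $\psi\in C_c^K(\mathbb R)$, with vanishing moments up to
order $K$, such that $\{2^{j/2}\psi(2^j\cdot-k)\}_{j,k\in\zz}$ is orthonormal.
Choose integers $j_0\ge0$ and $k_0$ such that $\psi(2^{j_0}\cdot-k_0)$ is
supported in $(0,1)$, and let $\theta$ be the $n$-fold tensor power of this
function. Then $\{\theta_Q\}_{Q\in\cd}$ is orthogonal. Define $\eta$ by
$\widehat\eta=|\cdot|^\alpha\widehat\theta$. For $|\mu|\le L$, we have
$|\partial^\mu\widehat\theta(\xi)|\ls\min\{|\xi|^{K+1-|\mu|},|\xi|^{-K}\}$. So,
for $|\gamma|\le N$, the function $\xi^\gamma\widehat\eta(\xi)$ is of class $C^L$
and its derivatives up to order $L$ are integrable. Thus $\eta\in C^N(\rn)$ and
$p_N(\eta)<\infty$.

Let $g\in X$, let $\cq$ and $\cq_k$ be as in Lemma \ref{level}, and define the
finite sum
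$$f:=\sum_k2^k\sum_{Q\in\cq_k}\theta_Q.$$
By Lemma \ref{atoms}, $Nr>n$, and \eqref{lev2}, we have $\cm_N(f)\ls\cm^{(r)}(g)$,
and hence $\|f\|_{H_X(\rn)}\ls\|g\|_X$. No cube belongs to two of the families
$\cq_k$. So Remark \ref{remI}(i), Plancherel's theorem, and orthogonality give,
for $Q\in\cq_k$,
$$
\frac1{|Q|}\int_{\rn}I_\alpha(f)\eta_Q
=\frac{c_\alpha\ell(Q)^\alpha}{|Q|}\int_{\rn}f\theta_Q
=c_\alpha\|\theta\|_{L^2(\rn)}^2\,2^k\ell(Q)^\alpha.
$$
The function $I_\alpha(f)$ is bounded and, by cutting off and mollifying, $\eta$
is an $L^1$ limit of Schwartz functions on which $p_N$ is bounded. Thus Lemma
\ref{basic}(i) yields $\cm_N(I_\alpha(f))\gtrsim2^k\ell(Q)^\alpha$ on $Q$. By
Lemma \ref{level} and (a),
$$
\Big\|\sup_{Q\in\cq}\ell(Q)^\alpha m_Q(g)\one_Q\Big\|_Y
\ls\|I_\alpha(f)\|_{H_Y(\rn)}\ls\|g\|_X.
$$
Letting $\cq\uparrow\cd$ and using the Fatou property, we obtain (c).

\emph{Proof of} (ii). We first increase $r$ by a self-improvement argument that
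goes back to Lerner and P\'erez \cite{LP}. Let $A$ be the norm of $\cm$ on
$X^{1/r}$, and let $\mathcal Rh:=\sum_{k\ge0}(2A)^{-k}\cm^k(|h|)$ be the Rubio de
Francia iteration. By \eqref{AR} for $X^{1/r}$, $\mathcal R$ is bounded on
$X^{1/r}$. Moreover, $\cm(\mathcal Rh)\le2A\mathcal Rh$. The reverse H\"older
inequality for $A_1$ weights gives an $s>1$, depending only on $n$ and $A$, such
that $\cm^{(s)}(h)\le\cm^{(s)}(\mathcal Rh)\ls\mathcal Rh$. So $\cm^{(rs)}$ is
bounded on $X$, and we may assume that $r>\frac n{n+\alpha}$. We can then choose
$\kappa$ and $\sigma$ with
$$\max\Big\{n,\frac nr\Big\}<n\kappa<\sigma<\min\{n+\alpha,L\}.$$

This time, define $\eta$ by $\widehat\eta(\xi):=|\xi|^\alpha e^{-2\pi|\xi|}$. A
smooth dyadic partition of unity near $\xi=0$ gives
$\eta=\sum_{j\ge0}2^{-j\alpha}(\eta^{(j)})_{2^j}$, where $\{\eta^{(j)}\}_j$ is
bounded in $\cs(\rn)$ and each $\widehat{\eta^{(j)}}$ vanishes on $B(0,\frac12)$.
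Thus $\eta\in L^1(\rn)\cap L^\infty(\rn)$ and, by Lemma \ref{basic}(iii),
\begin{equation}\label{poisson}
\cm_N(\eta)(x)\ls\sum_{j\ge0}2^{-j(n+\alpha)}(1+2^{-j}|x|)^{-\sigma}
\ls[\omega(x)]^\sigma.
\end{equation}
Also, $I_\alpha(\eta)$ is a positive multiple of the Poisson kernel, so
$I_\alpha(\eta)\sim\omega^{n+1}$.

Let $g\in X$, $\cq$, and $\cq_k$ be as before, let $\cq_k'\subset\cq_k$ be given
by Lemma \ref{select}, and put
$$f:=\sum_k2^k\sum_{P\in\cq_k'}\eta_P.$$
By \eqref{poisson}, Lemma \ref{select}, and \eqref{lev2}, we again have
$\cm_N(f)\ls\cm^{(r)}(g)$. By \eqref{lev1}, Lemma \ref{select}, and the
continuity of $I_\alpha(f)$,
$$
\sum_{Q\in\cq}\ell(Q)^\alpha m_Q(g)\one_Q
\ls\sum_k2^k\sum_{P\in\cq'_k}\ell(P)^\alpha\omega_P^{n+1}
\sim I_\alpha(f)\ls\cm_N(I_\alpha(f)).
$$
If (a) holds, the left-hand side has $Y$ quasi-norm at most $C\|g\|_X$. Letting
$\cq\uparrow\cd$ and using \eqref{lev3}, we obtain (b).

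\emph{Proof of} (iii). Clearly (e)$\Rightarrow$(d), so it remains to deduce (b)
and (e) from (d). We use the principal-cube proof of the Muckenhoupt--Wheeden
inequality \cite{MW}. For $g\in X$ and $u>0$, let
$$
a_Q:=\frac1{|Q|}\int_Q|g|^r,\qquad c_Q:=\ell(Q)^\alpha a_Q^{1/r},\qquad
W_u(g):=\Big(\sum_{Q\in\cd}c_Q^u\one_Q\Big)^{\frac1u}.
$$
Let $\cq\subset\cd$ be finite. Select its maximal cubes and then, recursively,
inside each selected $P$, the maximal $Q\in\cq$ with $a_Q>2a_P$. Let $\cp$ be the
family of selected cubes, and let $E_P$ be the part of $P\in\cp$ not covered by
smaller selected cubes. The sets $E_P$ are disjoint and $|E_P|\ge|P|/2$. Grouping
the cubes of $\cq$ by the smallest selected cube containing them, we get, for any
fixed $v>1$,
$$
\sum_{Q\in\cq}c_Q^u\one_Q\ls\sum_{P\in\cp}c_P^u\one_P
\ls\sum_{P\in\cp}\big[\cm(c_P^{u/v}\one_{E_P})\big]^v.
$$
Take $v$ so large that $p:=u/v<p_-$. By Assumption \ref{FS} and (d),
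$$
\Big\|\Big(\sum_{Q\in\cq}c_Q^u\one_Q\Big)^{\frac1u}\Big\|_Y
\ls\Big\|\sum_{P\in\cp}c_P\one_{E_P}\Big\|_Y
\ls\big\|[M_{\alpha r}(|g|^r)]^{\frac1r}\big\|_Y\ls\|g\|_X.
$$
So $\|W_u(g)\|_Y\ls\|g\|_X$ for each $u>0$. By \eqref{lev3},
$T_\alpha(g)\ls W_1(g)$, which gives (b). By \eqref{avg},
$$
\int_{\rn}\frac{|h(y)|\,dy}{|x-y|^{n-\alpha r}}
\sim\int_0^\infty s^{\alpha r-n}\int_{B(x,s)}|h(y)|\,dy\,\frac{ds}s
\ls\big[W_r([\cm(h)]^{\frac1r})(x)\big]^r,
$$
which gives (e). The theorem is proved.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Some hypothesis on $Y$ is needed in Theorem \ref{thmB}(iii). If
$\alpha<n$, $X=L^{n/\alpha}(\rn)$, and $Y=L^\infty(\rn)$, then (c) holds. The
function $|x|^{-\alpha}|\log|x||^{-1}\one_{B(0,1/2)}(x)$ shows that (b) fails,
and so does (a) by Theorem \ref{thmB}(ii).
\item[(ii)] Lemma \ref{pointwise} also gives the estimate of
\cite[Theorem 3.20]{CJY}. Indeed, if $q_0\le1$ and
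$\frac1{q_0}=\frac1{p_0}-\frac\alpha n$, then Lemma \ref{level} and the inequality
$\ell(Q)^{\alpha q_0}\int_Q|h|\ls(\int_Q[\cm(h)]^{p_0/q_0})^{q_0/p_0}$ give
$$
\int_{\rn}[T_\alpha(g)]^{q_0}|h|
\ls\Big(\int_{\rn}|g|^{p_0}[\cm(h)]^{\frac{p_0}{q_0}}\Big)^{\frac{q_0}{p_0}}.
$$
By duality, this yields (b) when $X^{1/p_0}$ and $Y^{1/q_0}$ are ball Banach
function spaces, \eqref{extra} holds, and $\cm$ is bounded on $(Y^{1/q_0})'$.
\end{enumerate}
\end{remark}

The last result of this section shows that the range of $r$ in Theorem
\ref{thmB}(ii) cannot be enlarged.

\begin{theorem}\label{thmC}
Let $\alpha\in(0,\infty)$ and $r\in(0,\frac n{n+\alpha})$. There are ball
quasi-Banach function spaces $X$ and $Y$ such that $\cm$ is bounded on $X^{1/r}$
and $I_\alpha$ is bounded from $H_X(\rn)$ to $H_Y(\rn)$ for every $N\ge2$, but
$T_\alpha$ does not map $X$ into $Y$.
\end{theorem}

The construction exploits the fact that $T_\alpha(|\cdot|^{-n-\alpha})$ is a
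multiple of $|\cdot|^{-n}$, whose averages diverge logarithmically, whereas
smooth averages of $I_\alpha(f)$ stay bounded when
$\cm_N(f)\le|\cdot|^{-n-\alpha}$. We repeat this discrepancy on many scales.

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step 1: the construction.} Let $b:=n+\alpha$, so that $br<n$, and let
$a:=\min\{\alpha,\frac12\}$. For $k\in\nn$, put $\rho_k:=k^{-1/(2b)}$ and
$\delta_k:=k^{-1/(2\alpha)}\le\rho_k$. Fix a probability density
$v\in C_c^\infty(B(0,\frac12))$ with $v(0)>0$, and independent random vectors
$\zeta_1,\zeta_2,\ldots$ with density $v$. Let $\xi_k$ be a function of $\zeta_k$
which takes finitely many values in $B(0,\frac12)$ and satisfies
$|\xi_k-\zeta_k|\le\delta_k/\sqrt k$.

Put $t_0:=\infty$ and $t_1:=1$. With $t_2,t_3,\ldots$ to be chosen, let
$$
z_1:=0,\qquad z_{k+1}:=z_k+t_k\xi_k,\qquad
\varphi_k(s):=t_k^n(\rho_kt_k+s)^{-b}.
$$
Let $Z_k$ be the finite set of values of $z_k$, and let $d_k\in(0,1]$ be a lower
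bound for the distances between its points. Both depend only on
$t_1,\ldots,t_{k-1}$. For $k\ge2$, we can therefore choose $t_k\in(0,d_k/10]$ so
small that
\begin{equation}\label{choice}
\sqrt k\Big(\frac{10t_k}{t_{k-1}}\Big)^a\le1,\qquad
\frac{(\#Z_k)^{1/r}t_k^n}{\min\{d_k,t_{k-1}\}^b}\le2^{-k},\qquad
\sum_{j<k}[\varphi_j(0)]^r\le t_k^{-\alpha r}.
\end{equation}
In particular, $t_{k+1}\le\delta_kt_k/10$. Define
$$
\Gamma(x,s):=\Big\{\sum_{k\in\nn}\sum_{z\in Z_k}
[\varphi_k(s+|x-z|)]^r\Big\}^{\frac1r},
$$
$g:=\Gamma(\cdot,0)$, and $\Lambda(s):=s^\alpha\sup_x\Gamma(x,s)$. Let $e$ be
uniformly distributed on $\{2\le|x|\le3\}$ and independent of $\{\zeta_k\}_k$, and
put $x_K:=z_K+t_Ke$. Then $x_K$ has a density, and $|x_K-z_k|\le4t_k$ for
$1\le k\le K$. The spaces are given by
$$
\|h\|_X:=\Big\|\frac hg\Big\|_{L^\infty(\rn)},\qquad
\|h\|_Y:=\Big\|\frac h{1+g}\Big\|_{L^\infty(\rn)}
+\sup_{K\in\nn}\frac{\mathbb E|h(x_K)|}K.
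$$

\emph{Step 2: estimates for $g$.} All points of $Z_k$ except one nearest to $x$
are at distance at least $d_k/2$ from $x$. So \eqref{choice} gives
\begin{equation}\label{Gamma}
[\Gamma(x,s)]^r\ls1+\sum_{j\in\nn}[\varphi_j(s+\dist(x,Z_j))]^r.
\end{equation}
We claim that
\begin{equation}\label{L1}
\Lambda(s)\ls\sqrt k\Big(\frac s{t_k}\Big)^\alpha+\Big(\frac{t_{k+1}}s\Big)^n
\quad\text{for }k\ge0\text{ and }t_{k+1}\le s\le t_k,
\end{equation}
where the first term is absent for $k=0$. For $k=0$, this follows from
$\sum_j\#Z_j\,t_j^{nr}\ls1$. For $k\ge1$, we use \eqref{Gamma}. The terms with
$j<k$ are controlled by \eqref{choice}, while $\varphi_k(0)=\sqrt k\,t_k^{-\alpha}$,
$\varphi_{k+1}(s)\le t_{k+1}^ns^{-b}$, and $\varphi_j(s)\le2^{-j}$ for $j\ge k+2$.
This proves \eqref{L1}. Together with the first condition in \eqref{choice}, it
gives, for $k\in\nn$,
\begin{equation}\label{L2}
\Lambda(s)\ls\min\Big\{\sqrt k,\Big(\frac s{t_k}\Big)^{a}\Big\}
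\ \text{ for }s\ge t_k,\qquad
\int_{t_k}^{t_{k-1}}\Lambda(s)\,\frac{ds}s\ls\sqrt k.
\end{equation}
Next, $\dist(x_K,Z_K)\ge2t_K$ and, for $j\ge K$, every point of $Z_j$ is within
$t_K$ of $Z_K$. Thus $\dist(x_K,Z_j)\ge t_K$ for $j\ge K$, and \eqref{Gamma} and
\eqref{choice} give
\begin{equation}\label{gK}
g(x_K)\ls t_K^{-\alpha}.
\end{equation}

Since $br<n$, the average of $(\rho+|\cdot-z|)^{-br}$ over $B(x,s)$ is at most
$C(\rho+s+|x-z|)^{-br}$, uniformly in $\rho>0$. Summing, we obtain
\begin{equation}\label{A1}
[m_{B(x,s)}(g)]^r\le\frac1{|B(x,s)|}\int_{B(x,s)}g^r
\ls[\Gamma(x,s)]^r\le[g(x)]^r.
\end{equation}
So $g^r$ is locally integrable and $\cm(g^r)\ls g^r$. As also $g\ge\omega^b$, both
$X$ and $Y$ are ball quasi-Banach function spaces, and $\cm$ is bounded on
$X^{1/r}$.

\emph{Step 3: $T_\alpha(g)\notin Y$.} For $1\le k<K$, let
$R_k:=t_k(\rho_k+|\zeta_k|)/2$. Then $(R_k/2,R_k)\subset(t_{k+1},t_k)$ and
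$|x_K-z_k|\le t_k|\xi_k|+4t_{k+1}\le4R_k$. Hence
$g\ge\varphi_k(5R_k)\gtrsim t_k^nR_k^{-b}$ on $B(x_K,R_k)$. Integrating over the
disjoint intervals $(R_k/2,R_k)$, we get, for large $K$,
$$
\mathbb E\,T_\alpha(g)(x_K)\gtrsim\sum_{k<K}\mathbb E(\rho_k+|\zeta_k|)^{-n}
\gtrsim\sum_{k<K}\log\frac1{\rho_k}\gtrsim K\log K.
$$
Thus $T_\alpha(g)\notin Y$, although $\|g\|_X=1$.

\emph{Step 4: $I_\alpha$ is bounded.} Let $\cm_N(f)\le g$ almost everywhere. By
\eqref{A1} and \eqref{L1} with $k=0$, $T_\alpha(g)\ls1+g$. By Lemma
\ref{pointwise}, $I_\alpha(f)$ exists, and we only have to prove that
\begin{equation}\label{goal}
\mathbb E\,\cm_N(I_\alpha(f))(x_K)\ls K.
\end{equation}
Lemma \ref{basic} and \eqref{A1} show that, on $\rn$,
\begin{equation}\label{fG}
s^\alpha|f*G_s|+s^{\alpha+1}|\nabla(f*G_s)|\ls\Lambda(s),\qquad
\int_0^ts^\alpha|f*G_s*\phi_t|\,\frac{ds}s\ls p_N(\phi)\Lambda(t).
\end{equation}
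Let $F^\tau:=\int_\tau^\infty s^{\alpha-1}f*G_s\,ds$ and $U_k:=F^{t_k}(z_k)$. By
\eqref{fG} and \eqref{L2},
\begin{equation}\label{grad}
|\nabla F^{t_k}|\ls\frac1{t_k},\qquad
|\nabla F^\tau|\ls\frac{\sqrt k}\tau\ \text{ for }\tau\ge t_k.
\end{equation}

We first show that, almost surely,
\begin{equation}\label{maxU}
\cm_N(I_\alpha(f))(x_K)\ls\sqrt K+\max_{1\le k\le K}|U_k|.
\end{equation}
Let $\phi\in\mathcal F_N$, $|x_K-y|<t$, and $\tau:=\max\{t,t_K\}$. Then
$$
I_\alpha(f)*\phi_t(y)
=\int_0^\tau s^\alpha f*G_s*\phi_t(y)\,\frac{ds}s+F^\tau*\phi_t(y).
$$
If $t\ge t_K$, the integral is $O(\sqrt K)$ by \eqref{fG} and \eqref{L2}. If
$t<t_K$, it is $O(t_K^\alpha g(x_K))=O(1)$ by Lemma \ref{basic}(ii) and
\eqref{gK}. Since $N\ge2$, we have $\int_{\rn}(1+|z|)|\phi(z)|\,dz\ls1$, and so
\eqref{grad} gives $|F^\tau*\phi_t(y)|\ls|F^\tau(x_K)|+\sqrt K$. Choose
$k\in\{1,\ldots,K\}$ with $t_k\le\tau<t_{k-1}$. Then $|F^\tau-F^{t_k}|\ls\sqrt K$
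by \eqref{fG} and \eqref{L2}, and $|F^{t_k}(x_K)-U_k|\ls1$ by \eqref{grad}. This
proves \eqref{maxU}.

We now examine the increments of $U_k$. With $V:=F^{\delta_kt_k}-F^{t_k}$,
$$
U_{k+1}-U_k=\big[F^{t_k}(z_{k+1})-F^{t_k}(z_k)\big]
+\big(F^{t_{k+1}}-F^{\delta_kt_k}\big)(z_{k+1})+V(z_{k+1}).
$$
The first term is $O(1)$ by \eqref{grad}. The second is
$O(\sqrt k\,\delta_k^\alpha+1)=O(1)$ by \eqref{fG} and \eqref{L1}. The same two
estimates give $|V|\ls\sqrt k$ and $|\nabla V|\ls\sqrt k/(\delta_kt_k)$. By the
choice of $\xi_k$, it follows that
$$U_{k+1}-U_k=V(z_k+t_k\zeta_k)+O(1)=O(\sqrt k).$$
Given $\zeta_1,\ldots,\zeta_{k-1}$, the conditional expectation of
$V(z_k+t_k\zeta_k)$ is $V*\widetilde v_{t_k}(z_k)$, where
$\widetilde v:=v(-\cdot)$. By the second estimate in \eqref{fG} and by
\eqref{L2}, this is $O(\Lambda(t_k))=O(1)$. Also, $|U_1|\ls1$.

Hence, for $k\le K$, $U_k$ differs by $O(K)$ from a martingale which starts at
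$0$ and has increments $O(\sqrt K)$. At time $K$, this martingale has $L^2$ norm
$O(K)$. Doob's inequality now gives $\mathbb E\max_{k\le K}|U_k|\ls K$. With
\eqref{maxU}, this proves \eqref{goal} and the theorem.
\end{proof}

\begin{remark}
If $\cm$ is unbounded on $X^{(n+\alpha)/n}$ and $Y$ also fails Assumption
\ref{FS}, then Theorem \ref{thmB} gives only the sufficient condition (b) and the
necessary condition (c). We claim no general characterization in this case.
Theorems \ref{thmA} and \ref{thmRI} settle it when $Y=X^\beta$ and when both
spaces are rearrangement invariant.
\end{remark}

\section{Applications}\label{s4}

We now specialize to rearrangement-invariant spaces (Subsection \ref{s41}),
weighted Lebesgue spaces (Subsection \ref{s42}), and mixed-norm and variable
Lebesgue spaces (Subsection \ref{s43}). In this section, $\alpha\in(0,\infty)$ and
$N$ is sufficiently large.

\subsection{Rearrangement-Invariant Spaces}\label{s41}

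A ball quasi-Banach function space $X$ is \emph{rearrangement invariant} if
$\|g\|_X$ depends only on the nonincreasing rearrangement $g^*$. Lorentz and
Orlicz spaces are examples. For such spaces no further hypothesis is needed.

\begin{theorem}\label{thmRI}
Let $X$ and $Y$ be rearrangement-invariant ball quasi-Banach function spaces.
Then $I_\alpha$ is bounded from $H_X(\rn)$ to $H_Y(\rn)$ if and only if, for all
nonincreasing $h:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{hardy}
\Big\|\int_{|\cdot|}^\infty s^\alpha h(s)\,\frac{ds}s\Big\|_Y
\ls\|h(|\cdot|)\|_X.
\end{equation}
\end{theorem}

\begin{proof}
The function $g(\cdot/2)$ is equimeasurable with a sum of $2^n$ disjointly
supported functions, each equimeasurable with $g$. So there is a $D$ such that
$\|g(\cdot/2)\|\le D\|g\|$ in both $X$ and $Y$. We take $N$ with $2^L>D$.

Assume \eqref{hardy}. Let $g\in X$ and $h(s):=g^*(|B(0,s)|)$, so that
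$\|h(|\cdot|)\|_X=\|g\|_X$. We have $m_{B(x,s)}(g)\le h(s)$ whenever $h$ is
continuous at $s$. Hence, for each $R>0$,
$$
T_\alpha(g)\le\frac{R^\alpha}\alpha|g|+\int_R^\infty s^\alpha h(s)\,\frac{ds}s
$$
almost everywhere. Therefore
$$
[T_\alpha(g)]^*(|B(0,R)|)\le\frac{R^\alpha}\alpha h(R)
+\int_R^\infty s^\alpha h(s)\,\frac{ds}s
\ls\int_{R/2}^\infty s^\alpha h(s)\,\frac{ds}s.
$$
So $\|T_\alpha(g)\|_Y\ls\|g\|_X$, and Lemma \ref{pointwise} applies.

Conversely, let $I_\alpha$ be bounded. By the Fatou property, it is enough to
prove \eqref{hardy} for finite sums $h=\sum_ka_k\one_{(0,R_k)}$ with $a_k,R_k>0$.
Take $\eta\neq0$ with $0\le\widehat\eta\in C_c^\infty(\{|\xi|>1\})$, and let
$f:=\sum_ka_k\eta(\cdot/R_k)$. By Lemma \ref{basic}(iii),
$$\cm_N(f)\ls\sum_ka_k\omega^L(\cdot/R_k)\ls\sum_{j\ge0}2^{-jL}h(2^{-j}|\cdot|).$$
So $\|f\|_{H_X(\rn)}\ls\|h(|\cdot|)\|_X$ by \eqref{AR}. For $x\ne0$ and $t:=2|x|$,
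\begin{align*}
\cm_N(I_\alpha(f))(x)&\gtrsim I_\alpha(f)*G_t(0)
=c_\alpha\sum_ka_kR_k^\alpha\int_{\rn}|\xi|^{-\alpha}\widehat\eta(\xi)
G\Big(\frac{t\xi}{R_k}\Big)\,d\xi\\
&\gtrsim\sum_{R_k>|x|}a_kR_k^\alpha
\gtrsim\int_{|x|}^\infty s^\alpha h(s)\,\frac{ds}s,
\end{align*}
because every term of the sum is nonnegative. This proves \eqref{hardy}.
\end{proof}

\begin{remark}
For $I_\alpha$ acting on rearrangement-invariant Banach function spaces
themselves, one-dimensional reductions go back to O'Neil \cite{ON}; see Edmunds
et al. \cite{EMMP}. Theorem \ref{thmRI} is the Hardy space counterpart. Here $g^*$
appears in place of its integral mean $g^{**}$.
\end{remark}

\subsection{Weighted Lebesgue Spaces}\label{s42}

For a Muckenhoupt weight $w\in A_\infty(\rn)$, let
$\|g\|_{L^p_w(\rn)}:=(\int_{\rn}|g|^pw)^{1/p}$, and let $H^p_w(\rn)$ be the
associated Hardy space.

\begin{theorem}\label{thmW}
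Let $p,q\in(0,\infty)$ and $v,w\in A_\infty(\rn)$. Then $I_\alpha$ is bounded from
$H^p_v(\rn)$ to $H^q_w(\rn)$ if and only if
\begin{enumerate}
\item[\rm(i)] when $p\le q$,
$\sup_{Q\in\cd}\ell(Q)^\alpha w(Q)^{1/q}v(Q)^{-1/p}<\infty$;
\item[\rm(ii)] when $q<p$, $\Phi:=\sup_{Q\in\cd}b_Q\one_Q\in L_w^{q/(p-q)}(\rn)$,
where $b_Q:=\ell(Q)^{\alpha p}w(Q)/v(Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For small $r$, $\cm$ is bounded on $L^{p/r}_v(\rn)$, and $L^q_w(\rn)$ satisfies
Assumption \ref{FS} by \cite{AJ}. By Theorem \ref{thmB}(iii), it suffices to
characterize (c). By monotone convergence, we may restrict the suprema defining
$S_\alpha$ and $\Phi$ to a finite family $\cq$, with constants independent of
$\cq$. In the notation of Lemma \ref{level},
\begin{equation}\label{layer}
\sum_k2^{kp}\sum_{Q\in\cq_k}v(Q)\le\sum_k2^{kp}v(\{|g|>2^k\})
\ls\|g\|_{L^p_v(\rn)}^p.
\end{equation}

In case (i), the necessity follows by taking $g=\one_Q$. Conversely, the
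condition gives
$\|S_\alpha(g)\|_{L^q_w(\rn)}^q\ls\sum_k\sum_{Q\in\cq_k}[2^{kp}v(Q)]^{q/p}$, and
\eqref{layer} applies.

In case (ii), \eqref{layer} gives
$\int_{\{\Phi>0\}}[S_\alpha(g)]^p\Phi^{-1}w\ls\|g\|^p_{L^p_v(\rn)}$, and the
sufficiency follows from H\"older's inequality. For the necessity, let
$s:=q/(p-q)$ and $J:=\int_{\rn}\Phi^sw<\infty$. Let $\cp_k$ consist of the maximal
cubes of $\{Q\in\cq:\ 2^k<b_Q\le2^{k+1}\}$, and put
$$g:=\sup_k\sup_{Q\in\cp_k}\ell(Q)^{-\alpha}b_Q^{1/(p-q)}\one_Q.$$
Then $[S_\alpha(g)]^q\gtrsim\Phi^s$ and
$\|g\|_{L^p_v(\rn)}^p\le\sum_k\sum_{Q\in\cp_k}b_Q^sw(Q)\ls J$. So (c) gives
$J^{1/q}\ls J^{1/p}$, that is, $J\ls1$.
\end{proof}

\begin{remark}
The range $p\le q$ is the one studied by Str\"omberg and Wheeden \cite{StW}, and
we claim no novelty for it. The condition for $q<p$ has the form found by
Verbitsky \cite{Ve} for fractional maximal operators on Lebesgue spaces.
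\end{remark}

\subsection{Mixed-Norm and Variable Lebesgue Spaces}\label{s43}

For $\vec p\in(0,\infty]^n$, the quasi-norm of $L^{\vec p}(\rn)$ is obtained by
taking the $L^{p_i}$ quasi-norm in $x_i$ for $i=1,\ldots,n$ in turn. For a
measurable exponent $p(\cdot)$, let
$\|f\|_{L^{p(\cdot)}(\rn)}:=\inf\{t>0:\ \int_{\rn}|f(x)/t|^{p(x)}\,dx\le1\}$. The
associated Hardy spaces are denoted by $H^{\vec p}(\rn)$ and $H^{p(\cdot)}(\rn)$.

\begin{theorem}\label{thmMV}
\begin{enumerate}
\item[\rm(i)] Let $\vec p\in(0,\infty]^n$ and $\beta\in(1,\infty)$. Then
$I_\alpha$ is bounded from $H^{\vec p}(\rn)$ to $H^{\beta\vec p}(\rn)$ if and only
if $\sum_{i=1}^n\frac1{p_i}=\frac{\alpha\beta}{\beta-1}$.
\item[\rm(ii)] Let $p_0\in(0,\frac n\alpha)$ and $\beta:=\frac n{n-\alpha p_0}$.
Let $p(\cdot)\ge p_0$ be bounded, measurable, and equal to $p_0$ outside a set $E$
of finite measure. Then $I_\alpha$ is bounded from $H^{p(\cdot)}(\rn)$ to
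$H^{\beta p(\cdot)}(\rn)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\|\one_B\|_{L^{\vec p}(\rn)}=Cr_B^{\sum_i1/p_i}$, (i) follows from Theorem
\ref{thmA}(ii). In (ii), $\int_{\rn}|f(x)|^{p(x)}\,dx\le1$ implies
$\int_{\rn}|f|^{p_0}\le1+|E|$. So
$\|\one_B\|_{L^{p(\cdot)}(\rn)}\gtrsim|B|^{1/p_0}$, which is \eqref{ball}, and
Theorem \ref{thmA}(i) applies.
\end{proof}

\begin{remark}
For finite exponents and $\alpha<n$, Theorem \ref{thmMV}(i) is
\cite[Theorem 4.8]{CJY}. In Theorem \ref{thmMV}(ii), no continuity of $p(\cdot)$
is required. If $p(\cdot)=p_0+\one_{[0,1]^n}$, small balls touching the cube from
outside show that $\|\one_B\|_{L^{p(\cdot)}(\rn)}$ is not doubling. By Remark
\ref{remA}(i), $\cm$ is then unbounded on every power of $L^{p(\cdot)}(\rn)$, so
the results of \cite{CJY,R1} do not apply.
\end{remark}

\end{document}
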